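\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\id}{\mathbf{1}}
\newcommand{\SV}{S5_{\Box\Diamond}}
\newcommand{\eb}{\varepsilon^{\Box}}
\newcommand{\ed}{\varepsilon^{\Diamond}}
\newcommand{\db}{\delta^{\Box}}
\newcommand{\dd}{\delta^{\Diamond}}
\newcommand{\prop}[2]{\par\vspace{2ex}\noindent{\scshape #1.} {\itshape #2}\par\vspace{2ex}}
\newcommand{\pf}{\noindent{\scshape Proof. }}
\newcommand{\eop}{\hfill$\dashv$\par\vspace{2ex}}

\begin{document}

\title{Coherence for Modalities by Splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A short proof is given of the coherence theorem of Do\v sen and
Petri\'c for the positive modalities of $S5$. Their auxiliary coherence
theorems, and the recovery of a normal form from its graph, are replaced by an
induction that uses one-sided inverses of the generating arrows. A short
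derivation of their maximality theorem is added.
\end{abstract}

\noindent{\small\emph{Mathematics Subject Classification} (2020): 03B45,
03F07, 03G30, 18C15}

\vspace{.5ex}

\noindent{\small\emph{Keywords}: modality, coherence, monad, comonad, dyad,
split epimorphism, split equivalence, maximality}

\section{Introduction}

By a \emph{modality} we mean a word, possibly empty, in the letters $\Box$ and
$\Diamond$. In \cite{DP}, Do\v sen and Petri\'c organized the deductions
between modalities in the logic $S5$ into a category $\SV$, in which $\Box$ is
a comonad, $\Diamond$ is a monad, and the two are tied by equations of the
Frobenius kind. Every deduction $f$ determines a partition $Gf$ of the letters
of its premise and conclusion. The central result of that paper, $\SV$
Coherence, says that deductions with the same premise, conclusion and
partition are equal. We give here a simpler proof of this theorem.

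The proof in \cite{DP} (Section~6), which is the only earlier one known to us,
has four parts. First, every arrow $f$ is factored into an arrow that deletes
letters followed by one that inserts letters. Second, the middle object and
the partitions of both factors are recovered from $Gf$. Third, coherence is
proved for the category of deleting arrows, by finding inside a term the
generator that creates a given link and moving it to the front. Fourth, that
argument rests on coherence for a still smaller category, which has a normal
form of its own (\cite{DP}, Section~2).

We keep only the first part, which we prove in full. The other three become
unnecessary once we notice that a deleted letter can be put back. Suppose that
$Gf=Gg$, and that $f$ begins with a deletion $d$ having a right inverse $\bar
d$. The arrows $f\circ\bar d$ and $g\circ\bar d$ have a shorter source, so
they are equal by induction, and hence $f=g\circ\bar d\circ d$. In the same
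way $g$ is expressed through $f$. A one-line calculation then shows that $f$
and $g$ begin with a common deletion, and so are equal. Nothing has to be
known about the two terms beyond their first steps. Only the last letter of a
modality cannot always be put back, and we get around this by appending a
letter that is never touched.

Comparing two factorizations through right inverses is the idea of the
Eilenberg--Zilber lemma on degenerate simplices (see \cite{EZ}, and \cite{BR},
Section~4, for a general form). What we contribute is its use to prove that
the present equations are complete. One-sided inverses serve a related purpose
in \cite{E}, where presentations of categories are built from presentations of
their endomorphism monoids. The factorization we keep from \cite{DP} is
analogous to Lambek's switching lemma for pregroups \cite{L}, whose name we
borrow. Graphical descriptions of neighbouring free structures may be found in
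\cite{PL} and \cite{CSV} for adjoints, and in \cite{DPF} for Frobenius monads.
None of these results is assumed below.

Section~2 recalls the definitions, and Sections 3 and 4 contain the proof. In
Section~5 we derive from coherence the other main result of \cite{DP}, the
maximality of $\SV$. The reader needs only the notions of category, functor
and natural transformation.

\section{The category $\SV$}

We use $M$ for $\Box$ or $\Diamond$, the letters $A,B,C$ for arbitrary
modalities, and $X,Y$ for \emph{nonempty} ones. The empty modality is
$\emptyset$, and $|A|$ is the length of $A$. The objects of $\SV$ are the
modalities. Its arrow terms are generated from $\id_A\colon A\vdash A$ and
\[
\eb_A\colon\Box A\vdash A,\qquad \ed_A\colon A\vdash\Diamond A,\qquad
\db_X\colon X\vdash\Box X,\qquad \dd_X\colon\Diamond X\vdash X
\]
by composition, and by passing from $f\colon A\vdash B$ to $Mf\colon MA\vdash
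MB$. (Our $\db_{MA}$ and $\dd_{MA}$ are written $\delta^{\Box M}_A$ and
$\delta^{\Diamond M}_A$ in \cite{DP}.) The arrows are these terms modulo the
equations of a category with endofunctors $\Box$ and $\Diamond$, and the
following equations, where $f\colon A\vdash B$:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{@{}lll@{}}
(\varepsilon\ \mathit{nat}) & \eb_B\circ\Box f=f\circ\eb_A, &
 \Diamond f\circ\ed_A=\ed_B\circ f,\\
(\delta\ \mathit{nat}) & \Box Mf\circ\db_{MA}=\db_{MB}\circ Mf, &
 \dd_{MB}\circ\Diamond Mf=Mf\circ\dd_{MA},\\
(\mathit{assoc}) & \Box\db_X\circ\db_X=\db_{\Box X}\circ\db_X, &
 \dd_X\circ\Diamond\dd_X=\dd_X\circ\dd_{\Diamond X},\\
(\mathit{Frob}) & \Box\dd_X\circ\db_{\Diamond X}=\db_X\circ\dd_X, &
 \dd_{\Box X}\circ\Diamond\db_X=\db_X\circ\dd_X,\\
(\beta) & \eb_X\circ\db_X=\id_X, & \dd_X\circ\ed_X=\id_X,\\
(\eta) & \Box\eb_A\circ\db_{\Box A}=\id_{\Box A}, &
 \dd_{\Diamond A}\circ\Diamond\ed_A=\id_{\Diamond A}.
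\end{array}
\]

In the category \emph{Gen}, an arrow between the finite ordinals $n$ and $m$
is a \emph{split equivalence}, that is, a partition of their disjoint union.
To compose two partitions, one identifies their middle points, merges
overlapping classes, and discards the middle points. Identity arrows pair each
point with its copy.

The functor $G$ from $\SV$ to \emph{Gen} sends $A$ to $|A|$. For $f\colon
A\vdash B$ we view $Gf$ as a partition of the letters of $A$ and $B$, where
``letter'' means an occurrence. It is defined by preservation of identities
and composition, and by three clauses:
\begin{itemize}
\item[] $G\varepsilon^M_A$ is $G\id_A$ with the extra letter $M$ as a
singleton;
\item[] $G\delta^M_X$ is $G\id_X$ with the extra letter $M$ put in the class
of the first letter of $X$;
\item[] $GMf$ is $Gf$ with a further class, made of the two extra letters $M$.
\end{itemize}
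The categorial and functorial equations are clearly respected. Both sides of a
naturality equation give $Gf$ together with one class containing all the
remaining letters. In each of the other equations, on writing $X$ as $MA$,
both sides give $G\id_A$ together with one class containing all the remaining
letters. So $G$ is well defined.

Interchanging $\Box$ and $\Diamond$ everywhere and reversing composition
interchanges the two columns of equations. Its effect on partitions is to
interchange source and target. We refer to this symmetry as \emph{duality}.

\section{Deletions and insertions}

The terms $C\eb_A$ and $C\dd_X$ are \emph{deletions}, and the terms $C\ed_A$
and $C\db_X$ are \emph{insertions}. Both kinds are called \emph{steps}. A step
deletes or inserts the letter that follows its \emph{prefix} $C$. By
functoriality, every arrow is a composite of steps, an identity being the
empty composite.

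A step is \emph{inner} when its subscript is nonempty, that is, when the
letter deleted or inserted is not the last one. An arrow is \emph{inner} when
it is a composite of inner steps. Duality interchanges inner deletions and
inner insertions.

We need three observations. First, for every inner deletion $d$ there is an
inner insertion $\bar d$ that puts the deleted letter back: it is $C\db_X$ for
$C\eb_X$, and $C\ed_X$ for $C\dd_X$. By $(\beta)$ we have $d\circ\bar d=\id$.

Second, if a step $s$ is not of the form $\varepsilon^M_A$ (with empty
prefix), then its source $X$ and target $Y$ are nonempty, and
\begin{equation}
\dd_Y\circ\Diamond s=s\circ\dd_X.\tag{$\delta$}
\end{equation}
This is $(\delta\ \mathit{nat})$ when the prefix of $s$ is nonempty,
$(\mathit{assoc})$ when $s$ is $\dd_Y$, and $(\mathit{Frob})$ when $s$ is
$\db_X$. (The equations are used together in this way in \cite{DPF},
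Section~5.)

Third, the definition of $G$ gives the following for every deletion $d$:
\begin{itemize}
\item[$(G)$] $G(h\circ d)$ is $Gh$ with the deleted letter added. A deleted
$\Box$ is added as a singleton, and a deleted $\Diamond$ is added to the class
of its right neighbour in the source.
\end{itemize}

\prop{Switching Lemma}{Every inner arrow is a composite of inner steps in
which all the deletions are performed before all the insertions.}

\pf We show that for an inner insertion $i$ and an inner deletion $d$ the
composite $d\circ i$ is equal either to an identity or to $i'\circ d'$, with
$i'$ an inner insertion and $d'$ an inner deletion. This suffices, because
either replacement lowers the number of pairs made of an insertion and a later
deletion.

The prefixes of $d$ and $i$ are initial segments of the same modality. By
functoriality we may remove the shorter one from both, and by duality we may
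assume that $d$ is left with the empty prefix. If so is $i$, then $i$ is $\bar
d$, and $d\circ i=\id$. Otherwise $i$ is $Ms$ for an inner insertion $s\colon
X\vdash Y$, and $d\circ i$ is
\[
\eb_Y\circ\Box s\qquad\mbox{or}\qquad\dd_Y\circ\Diamond s.
\]
The first is $s\circ\eb_X$ by $(\varepsilon\ \mathit{nat})$. The second is an
identity by $(\eta)$ if $s$ is $\ed_X$, and is $s\circ\dd_X$ by $(\delta)$
otherwise.\eop

\section{Coherence for $\SV$}

We say that an arrow \emph{begins with} $d$ when it is equal to $h\circ d$ for
some $h$.

\prop{Splitting Lemma}{If $f,g\colon A\vdash B$ are inner arrows and $Gf=Gg$,
then $f=g$.}

\pf We use induction on $|A|+|B|$. By duality we may assume $|A|\geq|B|$. A
nonempty composite of insertions increases length, so by the Switching Lemma
each of $f$ and $g$ is an identity or begins with an inner deletion. By $(G)$,
an arrow that begins with a deletion does not have the partition of an
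identity. So either both are identities, and we are done, or
\[
f=f'\circ a,\qquad g=g'\circ b
\]
for inner deletions $a$ and $b$.

For every inner deletion $d$ with source $A$, the induction hypothesis gives
$f\circ\bar d=g\circ\bar d$. Since $d\circ\bar d=\id$, an arrow that begins
with $d$ is unchanged by precomposing it with $\bar d\circ d$. Hence
\[
f=g\circ\bar a\circ a,\qquad g=f\circ\bar b\circ b,
\]
and, moreover, $f=g$ \emph{as soon as $f$ and $g$ begin with the same inner
deletion}.

We may therefore assume that $a$ and $b$ differ, and, by symmetry, that $a$
deletes a letter $M$ to the left of the letter deleted by $b$. Then $A$ is
$CMX$, where $C$ is the prefix of $a$, and $b$ is $CMs$ for an inner deletion
$s\colon X\vdash Y$.

If $M$ is $\Box$, then by $(\varepsilon\ \mathit{nat})$
\[
g=f\circ\bar b\circ b=f'\circ C(\eb_X\circ\Box(\bar s\circ s))
 =f'\circ C(\bar s\circ s)\circ a,
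\]
so both arrows begin with $a$.

If $M$ is $\Diamond$, then $s$ is not $\eb_Y$. Otherwise, by $(G)$, the first
letter of $X$ would be a singleton in $Gg$, while in $Gf$ it shares a class
with $M$. So $(\delta)$ applies to $s$, and together with $(\varepsilon\
\mathit{nat})$ it gives
\[
f=g\circ\bar a\circ a=g'\circ C(\Diamond s\circ\ed_X\circ\dd_X)
 =g'\circ C(\ed_Y\circ\dd_Y)\circ b,
\]
so both arrows begin with $b$.\eop

It remains to deal with the last letter. For an arrow term $f\colon A\vdash
B$, let $f^+\colon A\Box\vdash B\Box$ be obtained by appending $\Box$ to every
subscript. The arrow $f^+$ is inner, and $Gf^+$ is $Gf$ with a further class,
made of the two appended letters. We also have
\begin{equation}
f\circ A\eb_\emptyset=B\eb_\emptyset\circ f^+.\tag{$+$}
\end{equation}
Indeed, for $f$ being $\varepsilon^M_C$ or $\delta^M_X$ this is an instance of
its naturality equation, it is trivial for identities, and it is preserved by
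composition and by prefixing $M$.

\prop{$\SV$ Coherence}{For all arrows $f,g\colon A\vdash B$ of $\SV$, if
$Gf=Gg$, then $f=g$. In other words, $G$ is faithful.}

\pf Suppose $A$ is $C\Box$. Precomposing $(+)$ with $C\db_\Box$ and using
$(\eta)$, we obtain
\[
f=B\eb_\emptyset\circ f^+\circ C\db_\Box,
\]
and likewise for $g$. By the Splitting Lemma $f^+=g^+$, and so $f=g$. The case
where $B$ ends in $\Diamond$ is dual.

Suppose finally that $A$ does not end in $\Box$ and $B$ does not end in
$\Diamond$. A step whose source does not end in $\Box$ is inner or of the form
$C\ed_\emptyset$, and in both cases its target ends in $\Diamond$. So no
nonempty composite of steps leads from $A$ to $B$, and $f$ and $g$ are both
the identity.\eop

\section{Maximality of $\SV$}

An equation is assumed \emph{universally} when it is assumed together with all
the equations obtained by appending one modality to all its subscripts. We
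prove the theorem of \cite{DP} (Section~11) that no new equation can be
assumed in this manner without collapse. The notion of head, and the reduction
to a single subordinate letter, are taken from there. After that reduction we
move all the heads into the source, which avoids a division into cases by the
number of classes.

A \emph{head} of an arrow is a $\Box$ of its source or a $\Diamond$ of its
target. The other letters are \emph{subordinate}.

\prop{Head Lemma}{Every class of $Gf$ contains exactly one head.}

\pf This holds for identities. By $(G)$ it is preserved by precomposing with a
deletion, and dually by postcomposing with an insertion. By the Switching
Lemma it holds for $f^+$, and hence for $f$.\eop

\prop{Maximality of $\SV$}{If an equation between arrow terms of the same type
that fails in $\SV$ is assumed universally, then all arrows with the same
source and target become equal.}

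\pf Write $\sim$ for equality in the extension. It is preserved by appending a
modality to all subscripts, since the set of its axioms is. Take $f\sim g$
with $f\neq g$. By coherence and the Head Lemma, some subordinate letter $x$
has different heads in $Gf$ and $Gg$. By duality, let $x$ be a $\Box$ of the
target. We now modify $f$ and $g$ together, keeping $f\sim g$ and keeping the
two heads of $x$ different.

Precomposing with steps $C\ed_A$ and postcomposing with steps $C\eb_A$ erases
all the other subordinate letters from the partitions. The type becomes
$\Box^n\vdash\Diamond^p\Box\Diamond^q$. If $p>0$, postcompose with the
deletion of the $\Diamond$ just before $x$. That letter is not the head of $x$
in either arrow, or the result would have a class without a head. So we have
only erased a singleton, and we may assume $p=0$. If $q>0$, replace each
$h\in\{f,g\}$ by
\[
\Box\Diamond^{q-1}(\eb_\emptyset\circ\dd_\Box)\circ h^+\colon\
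\Box^{n+1}\vdash\Box\Diamond^{q-1}.
\]
In the partition, the new $\Box$ of the source takes the place of the last
$\Diamond$ of the target. So we may assume $q=0$ too.

Now $f,g\colon\Box^n\vdash\Box$ link $x$ to the $j$-th and the $k$-th letter
of the source respectively, say with $j<k$. Let $u\colon\Box\Box\vdash\Box^n$
insert $j-1$ letters $\Box$ immediately before the first letter of $\Box\Box$,
and $n-j-1$ immediately before the second. By coherence, $f\circ
u=\Box\eb_\emptyset$ and $g\circ u=\eb_\Box$. Hence $\Box\eb_A\sim\eb_{\Box
A}$ for every $A$, and
\[
\db_X\circ\eb_X=\eb_{\Box X}\circ\Box\db_X\sim
\Box\eb_X\circ\Box\db_X=\id_{\Box X}.
\]
So in the extension $\db_X$ is inverse to $\eb_X$, and is therefore natural
with respect to all arrows between nonempty modalities. The same naturality
holds for $\dd_X$, because by $(\beta)$ and $(\mathit{Frob})$ it is the
composite $\eb_X\circ\dd_{\Box X}\circ\Diamond\db_X$ of three natural factors.
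Thus
\[
\ed_X\circ\dd_X\sim\dd_{\Diamond X}\circ\Diamond\ed_X=\id_{\Diamond X}.
\]
With $(\beta)$, it follows that $MX$ is isomorphic to $X$ in the extension, so
every modality is isomorphic to one of length at most $1$. A type made of two
such modalities has at most two letters, and these admit at most one partition
with exactly one head in each class. By coherence there is at most one arrow
of that type.\eop

\end{document}
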